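\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A sharp threshold for the swap-or-not shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J10; Secondary: 94A60, 20C30}
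\keywords{Swap-or-not shuffle, adaptive queries, cutoff, method of moments}

\begin{abstract}
The swap-or-not shuffle of Hoang, Morris and Rogaway permutes the $N=2^n$ binary strings of length $n$. For $n\le q\le N$, we prove that the number of rounds needed to make it indistinguishable from a uniform permutation by $q$ adaptive forward and inverse queries is $\max\{n,2\log_2q\}+o(n)$. In particular, the whole deck has cutoff at $2\log_2N$ rounds. The threshold was previously known only for $q$ up to about $\sqrt N$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{swap-or-not shuffle} acts on a deck of $N=2^n$ cards whose positions are the elements of $V=\mathbb F_2^n$. In round $t$, a uniform \emph{key} $K_t\in V$ is drawn, and the two cards in each pair $\{x,x+K_t\}$ are exchanged or left alone according to a fair coin. All keys and coins are independent, and a zero key does nothing. Let $\pi_r$ be the permutation produced by $r$ rounds.

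Hoang, Morris and Rogaway \cite{HMR} proposed this shuffle in 2012 as a way of building a block cipher from random functions. In that setting an adversary, who has unlimited computing power but sees neither keys nor coins, asks adaptively for $q$ values of a permutation or of its inverse. The relevant quantity is
\[
\Adv(r,q)\coloneqq\sup\big|\PP(\text{the adversary accepts }\pi_r)-\PP(\text{the adversary accepts }\pi)\big|,
\]
where $\pi$ is a uniform permutation and the supremum runs over all such adversaries. It is non-increasing in $r$, and $\Adv(r,N)$ is the total variation distance between $\pi_r$ and $\pi$.

For $q=o(N)$, the bound in \cite{HMR} gives $\Adv(r,q)=o(1)$ after about $6n$ rounds. Dai, Hoang and Tessaro \cite{DHT} reduced this to
\begin{equation}\label{eq:DHT}
r=(4+o(1))n .
\end{equation}
Morris and Oberschelp \cite{MO} then showed that about $n$ rounds suffice when $q$ is smaller than roughly $\sqrt N$, which is optimal in that range. None of these bounds reaches $q=N$. To obtain security on the full domain, Ristenpart and Yilek \cite{RY} and Morris and Rogaway \cite{MR} replaced the shuffle by recursive variants.

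We determine the threshold throughout the range $n\le q\le N$.

\begin{theorem}[Sharp threshold]\label{main}
Fix $\eps>0$. The following hold as $n\to\infty$, uniformly for $n\le q\le N$.
\begin{itemize}
\item[(a)] If $r\ge\max\{n,2\log_2q\}+\eps n$, then $\Adv(r,q)=o(1)$.
\item[(b)] If $r\le\max\{n,2\log_2q\}-\eps n$, then $\Adv(r,q)=1-o(1)$. Forward queries at any $q$ prescribed points suffice for this.
\end{itemize}
\end{theorem}

Thus, between $n$ and $2n$ rounds, the shuffle withstands $2^{r/2+o(n)}$ queries and no more. At the end of this range the keys may be made public.

\begin{theorem}[The whole deck]\label{deck}
Fix $\eps>0$ and let $r\ge(2+\eps)n$. With probability $1-o(1)$ over the keys, the conditional law of $\pi_r$ is at total variation distance $o(1)$ from uniform.
\end{theorem}

\begin{rem}
The permutation $\pi_r$ takes at most $N^r2^{rN/2}$ values, which is $o(N!)$ when $r\le2n-3$. Hence the whole deck has cutoff at $2n$ rounds, and it mixes using only $(1+o(1))\log_2N!$ random bits.
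\end{rem}

\begin{rem}
The closest earlier work on whole decks concerns the Thorp shuffle. A recent preprint of OpenAI \cite{O1} shows that it mixes within $1600n$ rounds. One expects those methods to give some bound $O(n)$ for swap-or-not too; the content of Theorem \ref{deck} is the constant. For a public schedule that switches one random pair at a time, Mironov \cite{Mironov} has found the mixing time $2N\log N+O(N)$.
\end{rem}

\begin{rem}
The shuffle can be defined over any finite abelian group. Our proofs use the subspaces of $\mathbb F_2^n$, and we make no claim about other groups or about the width of the threshold.
\end{rem}

\section{Notation}

Throughout, $n$ is large, and implied constants may depend on parameters declared to be fixed. The letter $E$ stands for a quantity at most $\exp(O(N^{1-c}))$ with $c>0$ constant, and may change between occurrences. Bounds of the form $N^{o(k)}$ are uniform in $k$.

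For an interval $I$ of rounds, $V_I$ is the span of its keys. Put $\kappa=\lceil3\log_2n\rceil$. The keys are \emph{regular} if
\[
\dim V_I=|I|\ \text{ when }|I|\le n-\kappa,\qquad V_I=V\ \text{ when }|I|\ge n+\kappa .
\]
A union bound shows that $O(n)$ random keys are regular with probability $1-O(n2^{-\kappa})$. Except when we explicitly average over them, the keys are fixed and regular, and estimates are uniform in them.

A \emph{switch} of round $t$ is a pair $\{x,x+K_t\}$. A \emph{path} is a sequence of positions with $x_t\in\{x_{t-1},x_{t-1}+K_t\}$. Two paths are \emph{disjoint} if they never have the same position at the same time. They have a \emph{contact} in a round if they use the same switch in it.

Let $G=\operatorname{Sym}(V)$, and let $A_I\in\C[G]$ be the law of the permutation produced by the rounds in $I$. This is a product of orthogonal projections, with later rounds on the left, and taking the adjoint reverses time. We call $A_I$ a \emph{butterfly} if its keys form a basis of $V$. For a subspace $U$, let $G_U$ be the group of permutations preserving each coset of $U$, and let $P_U$ be its uniform measure. Let $\Pi_U(D)\in\C[G_U]$ be the central projection onto the irreducible representations of dimension at most $D$.

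The irreducible representations of $G$ are indexed by partitions $\lambda$ of $N$ and have dimensions $d_\lambda$; see \cite{Mac} for the standard facts we use about them. We write $\|X\|_{p,\lambda}$ and $\|X\|_\lambda$ for the unnormalized Schatten $p$-norm and the operator norm in $\lambda$, and $\|X\|=\max_\lambda\|X\|_\lambda$. For $X\in\C[G_U]$, the Schatten norm in the regular representation of $G_U$ is $\|X\|_{p,U}$. In particular,
\[
\|X\|_{2,U}^2=|G_U|\sum_g|X(g)|^2,\qquad \|X\|_{p,V}^p=\sum_\lambda d_\lambda\|X\|_{p,\lambda}^p .
\]

\section{Methods of proof}

Once the keys span $V$, each single card is exactly uniform, so all remaining bias comes from contacts. Among $q$ cards, about $q^2/N$ pairs have a contact in the middle round. The endpoints single out about $q^22^r/N^2$ candidate pairs. The signal therefore exceeds the square root of the number of candidates when $q^2>2^r$. This leads to Theorem \ref{main}(b).

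For $q\le N^{1-\eps}$, we follow \cite{HMR,DHT} in revealing the paths of the queried cards and summing chi-squared divergences. Their estimates average over the next key, which is not possible for adaptive two-sided queries. We instead stop the adversary when its queries become atypical for the keys. A martingale identity then expresses the bias over an interval through products of biases over shorter intervals, and we bound these by induction.

For Theorem \ref{deck}, put
\[
\Sigma(T)\coloneqq\sum_{\lambda\ne(N)}d_\lambda\|T\|_{4,\lambda}^4 .
\]
The upper bound lemma of Diaconis and Shahshahani \cite{DS} and H\"older's inequality give
\begin{equation}\label{eq:DS}
4\,\|T'T-P_V\|_{\mathrm{TV}}^2\le\Sigma(T)^{1/2}\Sigma(T')^{1/2}
\end{equation}
for probability measures $T,T'$. So it is enough to show that $\Sigma(T)=o(1)$ after $(1+\eps)n$ rounds. When $\lambda$ has a long first row, only a few cards matter, and configurations with an isolated card cancel. For the other $\lambda$, we first bound a moment with a loss $d_\lambda^\delta$. We then use the $\eps n$ spare rounds to gain a larger power of $d_\lambda$.

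Routing along alternating cycles is classical \cite{Benes}. Its use in bounding densities, singular value moments of butterflies, the cancellation of isolated paths, and the power contraction in Lemma \ref{contract} all occur in the work on the Thorp shuffle \cite{O2,O3}. We prove every version that we need. The additional work here goes into reaching the critical exponent $4$.

\section{Basic estimates}

The first inequality below is a network analogue of the permanent inequality of Carlen, Lieb and Loss \cite{CLL}.

\begin{lemma}[Switching inequalities]\label{switch}
Let $\sigma$ have law $A_I$.
\begin{itemize}
\item[(i)] For functions $u_x:V\to\C$, we have $|\E\prod_xu_x(\sigma x)|^2\le\prod_x\E|u_x(\sigma x)|^2$.
\item[(ii)] If $V_I=V$ and $|X|=|Y|=k$, then $\PP(\sigma X=Y)\le(k/N)^k$.
\item[(iii)] Suppose that the keys in $I$ are linearly independent. Then a path is determined by its endpoints, two disjoint paths have at most one contact, and $k$ disjoint paths have at most $\frac12k\log_2k$ contacts.
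\end{itemize}
\end{lemma}

\begin{proof}
For a switch $\{a,b\}$, we have
\[
\frac{|u(a)v(b)|+|u(b)v(a)|}2\le\Big(\frac{|u(a)|^2+|u(b)|^2}2\Big)^{1/2}\Big(\frac{|v(a)|^2+|v(b)|^2}2\Big)^{1/2}.
\]
Removing the rounds from last to first gives (i). In the same way, the inequality $u(a)u(b)\le(u(a)+u(b))^2/4$ gives $\E\prod_{x\in X}u(\sigma x)\le\prod_{x\in X}\E u(\sigma x)$ for $u\ge0$. Taking $u=1_Y$ proves (ii).

The first two claims of (iii) follow directly from independence. For the third, split the paths by a hyperplane containing all keys but the last. If the parts have sizes $k_1,k_2$, there are at most $\min(k_1,k_2)$ contacts between them. Now use induction and $k_1\log_2k_1+k_2\log_2k_2+2\min(k_1,k_2)\le k\log_2k$.
\end{proof}

\begin{lemma}[Dimensions]\label{dims}
Fix $\eta>0$ and $0<\gamma\le1/2$.
\begin{itemize}
\item[(i)] If $|U|\ge N^\eta$, then $\Pi_U(D)$ has rank at most $ED^2$ in the regular representation of $G_U$. Also $|\Pi_U(D)|\le ED^2P_U$ coefficientwise.
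\item[(ii)] If $\lambda_1<N-N^{1-\gamma}$, then either $\log d_\lambda\gg N^{1-\gamma}$, or every round with a non-zero key acts as zero in $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
An integer $B$ has at most $e^{3\sqrt B}$ partitions, so $G_U$ has at most $E$ irreducible representations. This bounds the rank. The coefficients of a projection are bounded by its coefficient at the identity, which is its rank divided by $|G_U|$.

For (ii), let $k=N-\max(\lambda_1,\lambda_1')$. We claim that $d_\lambda\ge2^{k/8-1}$, and for this we may assume $\lambda_1\ge\lambda_1'$. If $\lambda_1\le N/8$, the hook formula gives $d_\lambda\ge(4/e)^N$. Otherwise $j=\min(k,\lambda_1)\ge k/8$. Each ballot sequence with $j$ steps of each kind begins a standard tableau: fill the first row at steps of the first kind, and the other rows in a fixed order at steps of the second. Hence $d_\lambda\ge2^{j-1}$, proving the claim. It remains to treat $\lambda_1'>N/2$. By Young's rule, such a $\lambda$ has no vector fixed by $N/2$ disjoint transpositions.
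\end{proof}

\begin{lemma}[Two-sided estimate]\label{table}
Fix $\eta>0$. Suppose that $U+V_I+W=V$, and that $U=V$ or $|U||W|\ge N^{1+\eta}$. Then
\[
\|XA_IZ\|_{2,V}\le E\,\|X\|_{2,W}\|Z\|_{2,U}\qquad(X\in\C[G_W],\ Z\in\C[G_U]).
\]
\end{lemma}

\begin{proof}
If $Y$ has non-negative coefficients, Young's convolution inequality on each coset of $G_W$ gives $\|XY\|_{2,V}\le\|X\|_{2,W}\|P_WY\|_{2,V}$. Replace the coefficients of $Z$ by their moduli and apply this on both sides. It remains to show that $\|P_WA_IP_U\|_{2,V}\le E$, which is trivial if $U=V$.

Let $\theta=|U||W|/N$. A \emph{cell} is a pair consisting of a coset of $U$ and a coset of $W$. The double coset $G_W\sigma G_U$ is determined by the numbers $\tau_c$ of pairs $(x,\sigma x)$ in the cells $c$. Its size is $|G_U||G_W|/\tau!$, where $\tau!=\prod_c\tau_c!$. Hence
\[
\|P_WA_IP_U\|_{2,V}^2=\frac{N!}{|G_U||G_W|}\sum_\tau\PP(\tau)^2\tau!
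\le eN\Big(\frac e\theta\Big)^N\E_\zeta\Big|\E_\sigma\prod_c\zeta_c^{\tau_c}\Big|^2,
\]
where the $\zeta_c$ are independent standard complex Gaussians.

The cell of a given card is uniform on a set of $m=|V_I+W|/|W|$ cells. Two such sets are equal or disjoint, and each belongs to $b=|U\cap(V_I+W)|=\theta m$ cards. By Lemma \ref{switch}(i), the last expectation is at most
\[
\Big(\E\Big(\frac1m\sum_{c=1}^m|\zeta_c|^2\Big)^b\Big)^{N/b}
=\prod_{0\le j<b}\Big(1+\frac jm\Big)^{N/b}
\le\exp\Big(\frac N\theta\int_0^\theta\log(1+v)\,dv\Big).
\]
This is $(\theta/e)^N\exp(O(N\theta^{-1}\log\theta))$, and the lemma follows.
\end{proof}

\section{Control on adaptive queries}

\begin{proposition}\label{adaptive}
Fix $\eps>0$. If $q\le N^{1-\eps}$ and $\max\{n,2\log_2q\}+\eps n\le r\le2n$, then $\Adv(r,q)=o(1)$.
\end{proposition}

\begin{proof}
We may assume that the adversary is deterministic and never asks for a value it knows. Put $s=\lfloor\eps n/4\rfloor$, and let
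\[
p_{a,b}(x,y)\coloneqq1_{x+y\in V_{(a,b]}}/|V_{(a,b]}|
\]
be the transition probability of one card from time $a$ to time $b$.

\medskip
{\it Step 1: stopping the adversary.} Suppose that the input--output pairs $(x_j,y_j)$, $j\le i$, are known. The \emph{cost} of a forward query at $x$ is $\Theta=\sum_{j\le i}\sum_{t=1}^rp_{0,t}(x,x_j)$. The cost of an inverse query is defined by reversing time. Let $j_0=\lceil4/\eps\rceil$ and $m_0=2^{j_0}$. We halt just before any query that would violate one of these conditions:
\begin{itemize}
\item each coset of $V_{(0,2s]}$ contains at most $m_0$ forward queries, and each coset of $V_{(r-2s,r]}$ contains at most $m_0$ inverse queries;
\item the total cost is at most $q^2N^{\eps/2-1}$.
\end{itemize}

When the oracle is a uniform permutation, the transcript is independent of the random keys. A violation of the first condition puts $j_0+1$ affinely independent queries in one coset, and so has probability at most $2q^{j_0+1}(2^{2s}/N)^{j_0}=o(1)$. For $x\ne x'$ we have $\E\,p_{0,t}(x,x')\le1/N$, so the expected total cost is at most $rq^2/N$. Thus halting has probability $o(1)$ for the uniform oracle.

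It therefore suffices to show, for fixed regular keys, that the stopped transcripts of the two oracles are at distance $o(1)$. From now on the oracle is the shuffle. For the analysis, we reveal the path $\Gamma_j$ of the $j$th queried card one switch at a time, in the direction of the query. The unrevealed coins remain independent and fair. A position is \emph{vacant} at a given time if no revealed path occupies it. Let $Q^i_{a,b}$ be the transition matrix conditional on $\Gamma_1,\dots,\Gamma_i$.

\medskip
{\it Step 2: the revealed paths are spread out.} Put $m_1=\lceil20/\eps\rceil$ and $m=2(m_0+m_1)$. We claim that, with probability $1-O(N^{-3})$,
\begin{equation}\label{eq:spread}
\#\{j:\Gamma_j(a)\in x+V_{(a,a+s]}\}\le m\qquad(0\le a\le r-s,\ x\in V).
\end{equation}
As long as this holds, Lemma \ref{switch}(iii) shows that a path disjoint from the revealed ones uses at most $m\lceil r/s\rceil=O(1)$ revealed switches. Consequently
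\begin{equation}\label{eq:crude}
Q^i_{a,b}(x,y)\ll p_{a,b}(x,y)\qquad\text{for vacant }x.
\end{equation}

Fix a coset in \eqref{eq:spread}. If $a<s$, at most $m_0$ forward queries can reach it. If $a\ge s$, consider the forward queries issued while \eqref{eq:spread} still holds. By \eqref{eq:crude} and the first stopping condition, their conditional probabilities of reaching the coset sum to $O(2^{-s})$. The probability that $m_1$ of them do so is thus $O(2^{-sm_1})=O(N^{-5})$. Inverse queries are symmetric, and a union bound proves the claim.

\medskip
{\it Step 3: a martingale identity.} Let $u_i=1/(N-i)$. Put $\Delta^i_{a,b}(x,y)=Q^i_{a,b}(x,y)-u_i$ if both endpoints are vacant after $i$ queries, and $\Delta^i_{a,b}(x,y)=0$ otherwise. Suppose that query $j$ is forward, with path $\Gamma$. For $a<t\le b$, set
\[
\nabla_t=Q^{j-1}_{t,b}(\Gamma(t),y)-Q^{j-1}_{t-1,b}(\Gamma(t-1),y),\qquad
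\Xi_{j,t}=\Delta^j_{a,t-1}(x,\Gamma(t-1)+K_t)\,\nabla_t .
\]
If the switch used in round $t$ was already revealed, then $\nabla_t=0$. Otherwise $\nabla_t$ is half the difference of the values of $\Delta^{j-1}_{t,b}(\cdot,y)$ at its two outputs. So $|\Xi_{j,t}|$ is known before this coin is revealed, and the sign of $\Xi_{j,t}$ is fair.

Suppose that $x,y$ remain vacant. Replacing the old one-round matrices by the new ones, one at a time, gives
\[
Q^j_{a,b}(x,y)-Q^{j-1}_{a,b}(x,y)=-\sum_tQ^j_{a,t-1}(x,\Gamma(t-1)+K_t)\,\nabla_t .
\]
Since $\sum_t\nabla_t=-Q^{j-1}_{a,b}(\Gamma(a),y)$ and $u_j-u_{j-1}=u_ju_{j-1}$, we obtain
\[
\Delta^j_{a,b}(x,y)-\Delta^{j-1}_{a,b}(x,y)=u_j\Delta^{j-1}_{a,b}(\Gamma(a),y)-\sum_t\Xi_{j,t}.
\]
For inverse queries we use the time-reversed definitions and identity. In both cases,
\begin{equation}\label{eq:Xi}
|\Xi_{j,t}|\le|\Delta_{a,t-1}(x,z)|\,|\Delta_{t,b}(z',y)|
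\end{equation}
for some $z,z'$ in the switch used by $\Gamma_j$ in round $t$. Each factor is evaluated either after $j-1$ queries, or after $j$ queries at the position that $\Gamma_j$ does not occupy.

Call $(a,b]$ \emph{long} if $b-a>n+\kappa$, and \emph{short} otherwise. For long intervals, $\Delta^0_{a,b}=0$. A non-zero sum $\sum\Xi_{j,t}^2$ lies between $2^{-O(n)}$ and $2^{O(n)}$, because the $\Xi_{j,t}$ are rationals with denominator $2^{O(n)}$. Apply the maximal Azuma inequality in each dyadic range of this sum. Outside an event of probability $e^{-n^2/5}$, we get
\begin{equation}\label{eq:azuma}
\Delta^i_{a,b}(x,y)^2\ll n^2\sum_{j\le i}\sum_t\Xi_{j,t}^2+\frac{q^2}{N^2}\max_{j<i,\,x',y'}\Delta^j_{a,b}(x',y')^2
\end{equation}
for all $i,x,y$ and all long intervals.

\medskip
{\it Step 4: the induction.} Assuming \eqref{eq:spread} and \eqref{eq:azuma}, we show that
\begin{equation}\label{eq:kernel}
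\Delta^i_{a,b}(x,y)^2\le n^{O(1)}2^{-(b-a)}\big(p_{a,b}(x,y)+1/N\big).
\end{equation}
For short intervals this follows from \eqref{eq:crude}, with the factor $L=n^7$.

For long intervals we need a weight recording the revealed paths near each end. Let
\[
\psi_i^+(a,x)\coloneqq\sum_{j\le i}(1-h_j/s),
\]
where $h_j$ is the least $h\le s$ with $\Gamma_j(a)\in x+V_{(a,a+h]}$, and $h_j=s$ if there is none. Define $\psi_i^-(b,y)$ by reversing time. Both weights are non-decreasing in $i$ and at most $m$. We prove, by induction on $b-a$ and then on $i$, that
\[
\Delta^i_{a,b}(x,y)^2\le B\coloneqq L^{3+4\psi_i^+(a,x)+4\psi_i^-(b,y)}\,2^{-(b-a)}/N .
\]
The last term of \eqref{eq:azuma} is $o(B)$. Since $r\le2n$, at least one interval in \eqref{eq:Xi} is short.

If both are short, we use that each switch is revealed once and that $\sum_zp_{a,t}(x,z)p_{t,b}(z,y)=1/N$. These terms contribute $O(rL^22^{-(b-a)}/N)=O(rB/L)$ to $\sum\Xi_{j,t}^2$.

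Otherwise we may assume by symmetry that $(t,b]$ is long. Then
\[
\Xi_{j,t}^2\ll\big(p_{a,t}(x,\Gamma_j(t))+1/N\big)\,L^{1+4\psi^+(t,z')-4\psi_i^+(a,x)}B,
\]
where $\psi^+(t,z')$ is evaluated at the same stage as the second factor of \eqref{eq:Xi}. Put $h=t-a$. By \eqref{eq:spread}, we have $\sum_jp_{a,t}(x,\Gamma_j(t))\le m2^{-\min(h,s)}$. Hence the terms with $h>s/(2m+2)$, and those coming from $1/N$, contribute $O(N^{-c}B)$ for some $c>0$.

Now let $h\le s/(2m+2)$ and $\Gamma_j(t)\in x+V_{(a,t]}$. The path $\Gamma_j$ contributes at least $1-h/s$ to $\psi_i^+(a,x)$. It contributes nothing to $\psi^+(t,z')$, because either it has not yet been revealed, or $z'+\Gamma_j(t)=K_t\notin V_{(t,t+s]}$. Each of the at most $m$ non-zero terms of $\psi^+(t,z')$ exceeds the corresponding term of $\psi_i^+(a,x)$ by at most $h/s$. Therefore $\psi^+(t,z')\le\psi_i^+(a,x)-1/2$, and these terms contribute $O(rB/L)$. Since $n^2r/L=o(1)$, the induction closes.

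\medskip
{\it Step 5: summing the divergences.} Let the next query be forward at $x$, with cost $\Theta$. Insert \eqref{eq:kernel} into \eqref{eq:Xi} and \eqref{eq:azuma}, and sum over $y$. Since $p_{0,t}(x,\Gamma_j(t))=p_{0,t}(x,x_j)$, we find that
\[
(N-i)\sum_y\Delta^i_{0,r}(x,y)^2\le n^{O(1)}2^{-r}(N\Theta+q).
\]
The left side bounds the relative entropy of the answer, given the revealed paths, from the uniform answer. Inverse queries are symmetric. On the exceptional events we use the trivial bound $\log N$ for each answer. By convexity and the chain rule, the relative entropy between the stopped transcripts is at most
\[
n^{O(1)}2^{-r}q^2N^{\eps/2}+O(qnN^{-3})=o(1).
\]
Pinsker's inequality completes the proof.
\end{proof}

\section{Control on routings}

We turn to Theorem \ref{deck}. In this section $T=A_{[1,t]}$ with $n\le t\le2n$, and $1\le k\le N$. A \emph{routing} consists of the paths of $k$ labelled cards. Its \emph{pattern} is the sequence $(X_0,\dots,X_t)$ of occupied sets. Given the initial tuple and the pattern, the routing is determined by independent fair coins, one at each doubly occupied switch.

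Let $\omega,\omega'$ be two routings with the same initial tuple. Their contacts in round $j$ form two partial matchings on the cards. Let $c_j$ be the number of cycles in the union, counting a double edge as a cycle, and put $C=\sum_{j\le n-\kappa}c_j$.

\begin{lemma}[Alternating cycles]\label{encode}
Conditionally on $\omega$ and on the pattern of an independent routing $\omega'$, we have $\E\,2^C\le N^{o(k)}$.
\end{lemma}

\begin{proof}
Fix a large integer $\ell$. We attach to $\omega'$ a record with $2^{O(nk/\ell)}$ possible values, from which one can read off at least $C-O(nk/\ell)$ doubly occupied switches together with their coins. The implied constants here are absolute. A record that specifies $b$ coins has probability at most $2^{-b}$. It follows that $\E\,2^C\le2^{O(nk/\ell)}$, which proves the lemma.

\medskip
{\it Discarding cycles.} Discard the cycles with more than $\ell$ cards; there are at most $nk/\ell$ of them. For distinct cards $x,y$, let $\mu(x,y)$ count the cycles of length at most $\ell$ containing both. Define
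\[
\delta_0=1,\qquad\theta_i=\delta_i/\ell^2,\qquad\delta_{i+1}=\theta_i^\ell/\ell^3 .
\]
For some $i<\ell^3$, at most $nk/\ell$ of the remaining cycles contain a pair with $\delta_{i+1}n<\mu(x,y)\le\delta_in$. Discard these too. Call $x,y$ \emph{friends} if $\mu(x,y)>\delta_in$, so that each card has at most $\ell/\delta_i$ friends. Finally, discard the cycles in which two neighbours are friends. By Lemma \ref{switch}(iii) there are $O_\ell(k)$ of them.

Assign each surviving cycle to one of its cards $x$, and choose a \emph{guide} $Y$, as follows. If the cycle contains no pair of friends, take any $x$ and let $Y$ consist of the other cards. Otherwise take a shortest arc joining two friends, let $x$ be an interior card, and let $Y$ be the rest of the arc. In both cases $Y$ contains the neighbours of $x$ and is connected by edges of the cycle and friendships. It contains no friend of $x$, so $\mu(x,y)\le\delta_{i+1}n$ for all $y\in Y$.

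\medskip
{\it Sampling guides.} Suppose that at least $n/\ell$ cycles are assigned to $x$, and consider the last $\lceil n/\ell\rceil$ of them. Each of their guides meets at most $\ell\delta_{i+1}n$ of these guides, so at least $\ell\theta_i^{-\ell}$ of them are pairwise disjoint. A random set $R$ of cards of density $\theta_i$ contains one of them with probability at least $1-1/\ell$. We can therefore choose $R$ with $|R|\le2\theta_ik$ so that this succeeds for all but $2k/\ell$ such cards $x$. For each successful $x$, let $j(x)$ be the round of one of these cycles whose guide lies in $R$.

\medskip
{\it The record.} We record $i$, the set $R$, the friends of its members, and their $\omega'$-paths in the first $n-\kappa$ rounds. For each successful $x$, we also record $j(x)$ and instructions for walking inside the guide from the $\omega$-partner of $x$ to its $\omega'$-partner. Each instruction selects the $\omega$-edge, the $\omega'$-edge, or an entry in a list of friends. The number of records is at most
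\[
2^{2\theta_ink}(k+1)^{2k/\ell}\,O_\ell(n)^k\le2^{O(nk/\ell)} .
\]

The walk stays in $R$, so it can be carried out from the record and $\omega$. It reveals the $\omega'$-position of $x$ at time $j(x)$, and hence its whole path up to that time. Each cycle assigned to $x$ in a round $j\le j(x)$ thus yields a doubly occupied switch with known coin. Different cycles yield different switches. All but $O(nk/\ell)$ cycles are accounted for in this way.
\end{proof}

For a family $\CE$ of patterns, let $T_\CE(\by,\bx)$ be the probability that the injective $k$-tuple $\bx$ is routed to $\by$ with pattern in $\CE$.

\begin{proposition}[Restricted fourth moment]\label{routing}
With $X$ a uniform $k$-subset of $V$, we have
\[
\|T_\CE\|_4^4\le N^{o(k)}\,\E_X\,\PP(\CE\mid X_0=X)^2 .
\]
The same holds with time reversed.
\end{proposition}

\begin{proof}
Let $\omega,\omega'$ be independent routings starting at $\bx$. We first show that
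\begin{equation}\label{eq:kraft}
\sum_\bx\E\big[2^{-c_1-\dots-c_j}1_{\omega(j)=\by,\ \omega'(j)=\by'}\big]\le2^{-jk}\qquad(j\le n-\kappa).
\end{equation}
This is clear for $j=0$. In general, $\by,\by'$ determine the two matchings of round $j$, with $e$ and $e'$ edges, say. Take a linear form that vanishes on $K_1,\dots,K_{j-1}$ but not on $K_j$. At time $j-1$ it gives each card the same colour in both routings. This colouring is proper for both matchings, and it determines the two tuples at time $j-1$. The union of the matchings has $k-e-e'+c_j$ components, so there are at most $2^{k-e-e'+c_j}$ predecessors. Each has transition probability $2^{-2k+e+e'}$, and \eqref{eq:kraft} follows by induction.

The rounds after $n-\kappa$ are doubly stochastic and preserve this bound. By Cauchy--Schwarz,
\[
(T_\CE T_\CE^*)(\by,\by')^2\le2^{-(n-\kappa)k}\sum_\bx\E\big[2^C1_{\omega(t)=\by,\ \omega'(t)=\by'}1_{\text{both patterns lie in }\CE}\big].
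\]
Sum over $\by,\by'$ and apply Lemma \ref{encode}.
\end{proof}

\section{Representations with a long first row}

\begin{proposition}\label{sparse}
Fix $0<\gamma\le1/2$. Let $T=A_{[1,t]}$ with $t\le3n/2$. Suppose that $0\le s\le\gamma n/30$ and that the keys in $I=(s,t-s]$ span $V$. Then
\[
\sum_{\lambda_1=N-k}d_\lambda\|T\|_{4,\lambda}^4\le N^{o(k)}2^{-sk}\qquad(1\le k\le N^{1-\gamma}).
\]
\end{proposition}

\begin{proof}
Put $\rho=k/N$, so that $\rho\le2^{-30s}$. Let $\CH$ be the space of functions on $V^k$ that are supported on injective tuples and sum to zero in each coordinate. Let $\lambda_1=N-k$, and obtain $\bar\lambda$ by deleting the first row. By the branching rule, $\lambda$ occurs $d_{\bar\lambda}$ times in $\CH$. Also $d_\lambda\le\binom Nkd_{\bar\lambda}$. So it suffices to prove that
\begin{equation}\label{eq:sparsegoal}
\|T|_\CH\|_4^4\le N^{o(k)}(\rho2^{-s})^k .
\end{equation}

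{\it Step 1: cancelling isolated cards.} Take $k$ independent paths, each with a uniform starting point and its own fair coins. For a function $\Phi$ of these paths, define the matrix
\[
[\Phi](\by,\bx)\coloneqq N^{-k}\,\E[\Phi\mid\text{the paths start at }\bx\text{ and end at }\by].
\]
For $S\subseteq\{1,\dots,k\}$ and a set $J$ of rounds, let $w_{S,J}=0$ unless the paths in $S$ have distinct positions before and after each round of $J$. In that case let $w_{S,J}=2^e$, where $e$ counts their contacts in $J$. This weight makes the cards in $S$ use common coins during $J$. Put $\Phi_S=w_{\{1,\dots,k\},I^c}\,w_{S,I}$.

If $|S|=k$, then $[\Phi_S]$ agrees with $T$ on $\CH$. Otherwise it annihilates $\CH$, since the first $s$ rounds preserve $\CH$ and a coordinate outside $S$ is then averaged over $V$. Hence $T=[\sum_S(-1)^{k-|S|}\Phi_S]$ on $\CH$. The alternating sum vanishes outside the event $\Omega$ that every card has a contact in $I$. Since the Schatten $4$-norm is monotone under entrywise domination,
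\[
\|T|_\CH\|_4\le\sum_S\|[\Phi_S1_\Omega]\|_4 .
\]

{\it Step 2: extracting a core.} Suppose that $\Phi_S1_\Omega\ne0$. Repeatedly delete from $S$ a card having fewer than $20$ contacts in $I$ with the remaining cards. This leaves a \emph{core} $S'$, of size $k'$. Two disjoint paths have at most two contacts in $I$, so the contact graph of the core has at most $k'/10$ components. This property depends only on the pattern of the core; call the corresponding family $\CE$.

Let $B$ be the union of the two-element components of the contact graph of all $k$ paths in all rounds, and put $h=k-k'-|B|$. Then the following event $\CA$ holds:
\begin{itemize}
\item the contacts in $I$ contain a perfect matching of $B$;
\item at least $2h/3$ of the other $h$ cards outside the core can be given parents outside $B$, without forming a cycle, so that each has a contact with its parent.
\end{itemize}
Outside $I$, a pair in $B$ has at most two contacts, and any card has at most $2s$. Thus
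\[
\Phi_S1_\Omega\le2^{21k}\sum_{S',B}4^{sh}\,w_{S',[1,t]}1_\CE1_\CA .
\]
There are at most $3^k$ terms. Expanding the trace according to the four routings of the core, we get
\begin{equation}\label{eq:split}
\|[w_{S',[1,t]}1_\CE1_\CA]\|_4^4\le\|T_\CE\|_4^4\,\max_\omega\|[1_{\CA(\omega)}]\|_2^4 .
\end{equation}
Here $\omega$ is a routing of the core, and the last matrix acts on the other $k-k'$ cards.

\medskip
{\it Step 3: the cards outside the core.} The number $\|[1_{\CA(\omega)}]\|_2^2$ is the probability that two systems of paths, conditionally independent given common uniform endpoints, both satisfy $\CA(\omega)$. A path has a contact with a given path with probability at most $2t/N$. So the existence of a forest with at least $j$ parent links has probability at most $N^{o(k)}\rho^j$. The $h$ cards therefore contribute $N^{o(k)}\rho^{2h/3}$.

Given its endpoints, the position of a path at a time $j\in I$ is uniform on a coset of $V_{[1,j]}\cap V_{(j,t]}$. By regularity and $t\ge n+2s$, this space has dimension at least $s-\kappa$. Hence a given pair has a contact in $I$ in both systems with probability at most $n^{O(1)}2^{-s}/N$.

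The two matchings of $B$ form double edges, covering $b$ cards, and cycles of length at least four. The cycles contain a forest with at least $3(|B|-b)/4$ edges. Different cards are independent, and so
\begin{equation}\label{eq:light}
\|[1_{\CA(\omega)}]\|_2^2\le N^{o(k)}\rho^{2h/3}\max_b\,(\rho2^{-s})^{b/2}\rho^{3(|B|-b)/4}
\le N^{o(k)}\rho^{2h/3}(\rho2^{-s})^{|B|/2}.
\end{equation}

{\it Step 4: the core.} Assume that $k'>0$, and put $\xi=\rho^{k'}$ and $\phi(X)=\PP(\CE\mid X_0=X)$. For any setting of the coins, the contact graph of the whole deck has degree at most $t$. A uniform injective $k'$-tuple has density at most $e^{k'}$ with respect to independent uniform points. Counting spanning forests thus gives $\E_X\phi(X)\le N^{o(k)}\xi^{0.9}$.

Call $X$ \emph{crowded} if $\phi(X)>\xi^{0.2}$. The proportion of crowded sets is at most $N^{o(k)}\xi^{0.7}$. Split $\CE$ according to whether $X_0$ is crowded. For the uncrowded part, Proposition \ref{routing} gives the bound $N^{o(k)}\xi^{1.1}$. For the crowded part, use that proposition with time reversed. By Lemma \ref{switch}(ii), any final set leads back to a crowded set with probability at most $N^{o(k)}\xi^{0.7}$, giving the bound $N^{o(k)}\xi^{1.4}$. Therefore $\|T_\CE\|_4^4\le N^{o(k)}\rho^{1.1k'}$.

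Together with \eqref{eq:split} and \eqref{eq:light}, this yields
\[
\|T|_\CH\|_4^4\le N^{o(k)}\max_{S',B}\ \rho^{1.1k'}(2^{8s}\rho^{4/3})^h(\rho2^{-s})^{|B|}.
\]
Since $\rho\le2^{-30s}$, we obtain \eqref{eq:sparsegoal}.
\end{proof}

\section{The key moment estimate}

The remaining representations may have dimension as small as $\exp(N^{1-\gamma})$, so we need estimates whose error is only $E$. Let $\cyc(g)$ be the number of cycles of a permutation $g$, and $\cyc'(g)$ the number of length at least two. Let $\fix_k(g)$ count the injective $k$-tuples fixed by $g$.

\begin{lemma}[A small cycle moment]\label{tail}
Let $\sigma$ be sampled from a butterfly, and let $g=g_0\sigma$ with $g_0$ fixed. Condition on the paths of $k\ge0$ cards that are fixed by $g$. Then $\E\,y^{\cyc'(g)}\le E\,y^{2k/3}$ for $1\le y\le N^{1/1000}$.
\end{lemma}

\begin{proof}
Consider the cycles of length at least two. Discard those longer than $N^{1/20}$, of which there are at most $N^{19/20}$. Discard also those whose cards have on average more than $3n/4$ contacts with the $k$ given cards; there are at most $2k/3$ of them. Suppose that $m$ cycles remain.

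By Lemma \ref{switch}(iii), each remaining cycle has a card with at most $0.8n$ contacts in total with its own cycle and the given cards. Declare it to be the last card of that cycle. Select the cycles independently with probability $1/20$. Given that a cycle is selected, its last card has at most $0.1n$ contacts with other selected cycles with probability at least $1/2$. Hence there are $j=\lceil m/40\rceil$ cycles whose last cards each have at most $0.9n$ contacts with these cycles and the given cards.

There are at most $N^{21j/20}/j!$ choices for the first cards and the lengths of $j$ such cycles. Expose the paths of their cards in order. To close a cycle, its last card must follow one prescribed path, on which at least $0.1n$ coins are unexposed. So $\PP(\lceil m/40\rceil=j)\le N^{19j/20}/j!$, and $\E\,y^m\le\exp(y^{40}N^{19/20})\le E$.
\end{proof}

\begin{lemma}[A nearly optimal cycle moment]\label{cycles}
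Fix $\delta>0$. Let $A$ be a butterfly and let $g$ have law $(A^*A)^2$. Then $\E\,z^{\cyc(g)}\le E$ for integers $1\le z\le N^{1-\delta}$.
\end{lemma}

\begin{proof}
By Schur--Weyl duality, $\E\,z^{\cyc(g)}=\sum_\lambda s_\lambda(1^z)\|A\|_{4,\lambda}^4$, where $s_\lambda$ is the Schur function. Put $y=\lfloor N^{\min(\delta/2,1/1000)}\rfloor$. Split $\lambda$ into its first $y$ rows $\alpha$ and the remaining rows $\nu$, and let $k=|\nu|$. Then $\nu_1\le N/y$. The Littlewood--Richardson rule and the content formula give
\[
s_\lambda(1^z)\le s_\alpha(1^z)s_\nu(1^z)\le(N+1)^{yz}\,d_\nu\frac{(2N/y)^k}{k!}.
\]
The function $y^{\cyc-k}\fix_k$ is the character of the action on injective $k$-tuples together with $y$-colourings of the other points. This representation contains $\lambda$ at least $d_\nu$ times. Therefore
\begin{align*}
\E\,z^{\cyc(g)}&\le E\sum_k\frac{(2N/y)^k}{k!}\,\E\big[y^{\cyc(g)-k}\fix_k(g)\big]
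=E\cdot\E\big[(y+2N/y)^{\fix_1(g)}y^{\cyc'(g)}\big]\\
&\le E\sum_k\frac{(3N/y)^k}{k!}\,\E\big[\fix_k(g)\,y^{\cyc'(g)}\big].
\end{align*}
Proposition \ref{routing}, with all patterns allowed, gives $\E\fix_k(g)\le N^{o(k)}$. For each tuple, condition on its paths in the first butterfly and on the other three butterflies, and apply Lemma \ref{tail}. The last sum is then at most $E\exp(N^{1+o(1)}y^{-1/3})\le E$.
\end{proof}

\begin{proposition}[Key moment estimate]\label{key}
Fix $\eta>0$ and $p>2$. Let $I$ be an interval of at most $2n$ rounds, and let $I_0$ be an initial segment of length $s\in[\eta n,n/2]$. If $Y=A_I\Pi_{V_{I_0}}(D)$, then
\[
\|YY^*\|_{p,V_I}\le ED^2 .
\]
\end{proposition}

\begin{proof}
Number the rounds of $I$ from $1$, and put $U_0=V_{I_0}$ and $\theta=1/(p-1)<1$. Let $f$ be the density of $A_IP_{U_0}A_I^*$ with respect to the uniform measure on $G_{V_I}$. The Hausdorff--Young inequality \cite{Kunze} bounds the regular Schatten $p$-norm of a measure by the $L^{1+\theta}$ norm of its density. By Lemma \ref{dims}(i), it is therefore enough to show that $\|f\|_{L^{1+\theta}}\le E$.

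Let $g_0$ be uniform in $G_{U_0}$, and put $g_j=h_jg_{j-1}h_j'$, where $h_j,h_j'$ are independent copies of round $j$. The final permutation $g$ has density $f$. Let $U_j=U_{j-1}+\langle K_j\rangle$, and let $M_j$ be the matching formed by the switches of round $j$. If $U_j=U_{j-1}$, set $c_j=0$. Otherwise let $c_j$ be the number of components of $M_j\cup g_{j-1}^{-1}M_j$, which is unchanged if $g_{j-1}$ is replaced by $g_j$. We claim that
\begin{equation}\label{eq:kraft2}
\E\big[2^{-c_1-\dots-c_j}1_{g_j=\sigma}\big]\le1/|G_{U_j}|\qquad\text{for all }\sigma .
\end{equation}

If $U_j=U_{j-1}$, the inductive step is an average. Otherwise choose a linear form $\chi$ vanishing on $U_{j-1}$ with $\chi(K_j)=1$. If $g_j=\sigma$, then $\chi\circ h_j'=\chi\circ h_j\circ\sigma$. This is a proper colouring of $M_j\cup\sigma^{-1}M_j$, and it determines $h_j,h_j'$. So at most $2^{c_j}$ of the $2^N$ pairs $(h_j,h_j')$ are possible. Since $[G_{U_j}:G_{U_{j-1}}]\le2^N$, the claim follows.

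With $C=\sum_jc_j$, inequality \eqref{eq:kraft2} says that $f(g)\,\E[2^{-C}\mid g]\le1$. Jensen's inequality now gives
\[
\|f\|_{L^{1+\theta}}^{1+\theta}=\E f(g)^\theta\le\E\,2^{\theta C}.
\]

Suppose that $U_j\ne U_{j-1}$, so that $j>s$. Identify the two cosets of $\ker\chi$ by translation by $K_j$, and let $a,b$ be the restrictions of $g_{j-1}$ to them. Then $c_j=\cyc(a^{-1}b)$. Condition on everything up to step $j-s-1$, and let $a_0,b_0$ be the restrictions of $g_{j-s-1}$. Let $A$ be the law of the rounds $j-s,\dots,j-1$ on $\ker\chi$, and put $z=\lceil2^{\theta s}\rceil$. Taking traces on $(\C^z)^{\otimes N/2}$, we find that the conditional expectation of $z^{c_j}$ is
\[
\tr(Aa_0^{-1}A^*Ab_0A^*)\le\tr(A^*A)^2\le E .
\]
For the last step, factor the trace over the $N/2^{s+1}$ butterflies of dimension $s$ that make up $A$, and apply Lemma \ref{cycles} to each.

Since $c_{j-s}$ is determined by step $j-s-1$, this bound can be iterated along a residue class modulo $s$. Each class has $O(1)$ terms. By H\"older's inequality,
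\[
\E\,2^{\theta C}\le\prod_{i=1}^s\Big(\E\prod_{j\equiv i\ (\mathrm{mod}\ s)}z^{c_j}\Big)^{1/s}\le E .\qedhere
\]
\end{proof}

\section{Closing the argument}

Let $\beta_n$ be the largest number in $[0,1]$ such that a butterfly $A$ of dimension $n$ satisfies $\|A\|_\lambda\le d_\lambda^{-\beta_n}$ for all $\lambda$. If the keys in $I$ are independent, taking tensor products over the cosets of $V_I$ gives
\begin{equation}\label{eq:tensor}
\|A_I(1-\Pi_{V_I}(D))\|\le D^{-\beta_{|I|}} .
\end{equation}
Let $I_1,\dots,I_M$ be consecutive intervals of length $s\le n/2$ at the start of $[1,t]$, and put $J_j=[\min I_j,t]$. Insert $\Pi_{V_{I_j}}(D)$ and its complement for $j=1,2,\dots$, stopping at the first occurrence of the former. We obtain
\begin{equation}\label{eq:telescope}
A_{[1,t]}=X_0+\sum_{j=1}^MA_{J_j}\Pi_{V_{I_j}}(D)X_j,\qquad\|X_0\|\le D^{-M\beta_s},\quad\|X_j\|\le1 .
\end{equation}

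\begin{lemma}[Power contraction]\label{contract}
We have $\beta\coloneqq\inf_{n\ge1}\beta_n>0$.
\end{lemma}

\begin{proof}
We begin with a crude bound. Let $v$ be a unit vector in a non-trivial irreducible representation, with $\|Av\|^2=1-\zeta$. Each of the $n$ successive projections moves the vector by at most $\sqrt\zeta$. So the transposition of any switch moves $v$ by at most $2n\sqrt\zeta$. Every permutation is a product of at most $2nN$ such transpositions, and averaging over $G$ gives $1\le4n^2N\sqrt\zeta$. Hence $\beta_n>0$ for all $n$, and $\beta_n\ge N^{-4}$ for large $n$.

Now put $s=\lfloor n/360\rfloor$ and $b=\min(\beta_s,1/100)$. It suffices to show that $\beta_n\ge b$ for large $n$. Write $d=d_\lambda$, and apply \eqref{eq:telescope} with $M=120$ and $D=d^{1/60}$. Let $U$ and $W$ be spanned by the first and the last $\lfloor2n/3\rfloor$ keys, and put $D'=d^{1/5}$.

Since $W\subseteq V_{J_j}$, the range of $1-\Pi_W(D')$ involves only representations of $G_{V_{J_j}}$ of dimension greater than $D'$. On these, Proposition \ref{key} with $p=3$ bounds the operator norm of $A_{J_j}\Pi_{V_{I_j}}(D)$ by $ED(D')^{-1/6}$. Thus
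\[
\|(1-\Pi_W(D'))A\|\le d^{-2b}+Ed^{-1/60}.
\]
Reversing time gives the same bound for $A(1-\Pi_U(D'))$. Lemmas \ref{table} and \ref{dims}(i) give $\|\Pi_W(D')A\Pi_U(D')\|_\lambda\le E(D')^2d^{-1/2}$. Altogether,
\[
\|A\|_\lambda\le2d^{-2b}+Ed^{-1/60}.
\]

Choose an absolute $\gamma>0$ small enough. Since $b\ge N^{-1/90}$, the right side is at most $d^{-b}$ whenever $\log d\gg N^{1-\gamma}$. By Lemma \ref{dims}(ii), it remains to treat $\lambda_1=N-k$ with $1\le k\le N^{1-\gamma}$. Here $d\ge\binom{N-k}k\ge N^{\gamma k/2}$, so Proposition \ref{sparse} with $s=0$ gives $\|A\|_\lambda\le d^{-1/5}$.
\end{proof}

\begin{proposition}[Gain from the spare rounds]\label{dense}
Fix $0<\eps\le1/3$, and let $T=A_{[1,t]}$ with $t=\lceil(1+\eps)n\rceil$. There is $\delta=\delta(\eps)>0$ such that $d_\lambda\|T\|_{4,\lambda}^4\le Ed_\lambda^{-2\delta}$ for all $\lambda$.
\end{proposition}

\begin{proof}
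Write $d=d_\lambda$. Put $L=\lceil5/\eps\rceil$ and $\delta_i=(5/\beta)^i\delta$, where $\delta$ is chosen so that $\delta_L=1/20$. Apply \eqref{eq:telescope} with
\[
D=d^\delta,\qquad M=\lceil1/(\beta\delta)\rceil,\qquad s=\lfloor\eps n/(2M)\rfloor .
\]
Then $d\|X_0\|_{4,\lambda}^4\le d^{-2}$. So it is enough to bound $T_0=A_J\Pi_{V_{I_0}}(D)$, where $J$ is a final segment of $[1,t]$ of length at least $(1+\eps/2)n$, and $I_0$ consists of its first $s$ rounds.

For $0\le i\le L$, let $w_i=\lfloor i(n-s/2)/L\rfloor$. Let $B_i$ be the law of the last $w_i$ rounds, let $W_i$ be the span of their keys, and put $\Pi_i=\Pi_{W_i}(d^{\delta_i})$. These projections commute, because the groups are nested, and $\Pi_0=1$. Hence
\[
\|T_0\|_{4,\lambda}\le\|\Pi_LT_0\|_{4,\lambda}+\sum_{i=1}^L\|T_i\|_{4,\lambda},\qquad T_i\coloneqq(1-\Pi_i)\Pi_{i-1}T_0 .
\]
Since $w_L+s\ge n+s/2-1$, Lemma \ref{table} gives $\|\Pi_LT_0\|_{2,V}\le Ed^{1/10}$. Therefore $d\|\Pi_LT_0\|_{4,\lambda}^4\le Ed^{-3/5}$, which is acceptable.

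Fix $i$, and write $B_i=B_{i-1}F$ and $T_0=B_iY$. Here $F$ consists of at most $\eps n/4$ rounds, and $Y$ consists of the projection followed by the first $|J|-w_i$ rounds of $J$. Let $U$ be the span of the keys of $Y$. By regularity, either $U=V$ or
\[
\dim U+\dim W_{i-1}\ge|J|-w_i-2\kappa+w_{i-1}\ge(1+\eps/5)n .
\]
Thus Lemma \ref{table} applies to $U$, $F$ and $W_{i-1}$.

In the representation $\lambda$, the element $YY^*$ agrees with $Z=\Pi_U(d)YY^*$. H\"older's inequality, Lemma \ref{dims}(i), and Proposition \ref{key} with $p=2+\delta$ give
\[
\|Z\|_{2,U}\le(Ed^2)^{1/2-1/p}\|YY^*\|_{p,U}\le Ed^{3\delta}.
\]
Since $\Pi_{i-1}$ commutes with $B_{i-1}$, we have in $\lambda$ the factorization
\[
T_iT_i^*=(1-\Pi_i)B_{i-1}\cdot\Pi_{i-1}FZ\cdot B_i^*(1-\Pi_i)\Pi_{i-1}.
\]
The first factor is a contraction. We bound the second by Lemma \ref{table} and the third by \eqref{eq:tensor}, obtaining
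\[
d\|T_i\|_{4,\lambda}^4\le\|\Pi_{i-1}FZ\|_{2,V}^2\,d^{-2\beta\delta_i}\le Ed^{2\delta_{i-1}+6\delta-10\delta_{i-1}}\le Ed^{-2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{deck}]
Let $T$ be as in Proposition \ref{dense}. If $\gamma=\gamma(\eps)$ is small enough, the representations with $\log d_\lambda\gg N^{1-\gamma}$ contribute $o(1)$ to $\Sigma(T)$, since there are at most $e^{3\sqrt N}$ of them. By Lemma \ref{dims}(ii), the other non-zero terms are covered by Proposition \ref{sparse} with $s=\lfloor\min(\gamma/30,\eps/4)n\rfloor$. They contribute at most $\sum_{k\ge1}N^{o(k)}2^{-sk}=o(1)$.

Now \eqref{eq:DS} shows that $2\lceil(1+\eps)n\rceil$ rounds with regular keys mix the deck. Further rounds cannot increase the distance, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $\eps<1$. If $q>N^{1-\eps/4}$, then $r\ge(2+\eps/2)n$, and Theorem \ref{deck} applies. Otherwise, reduce $r$ to $\lceil\max\{n,2\log_2q\}+\eps n/4\rceil\le2n$, and apply Proposition \ref{adaptive} with $\eps/4$.
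\end{proof}

\section{Proof of the lower bound}

We prove Theorem \ref{main}(b). Suppose first that $r\le(1-\eps/2)n$. All displacements $x+\pi_r(x)$ lie in the span of the $r$ keys. For a uniform permutation, the displacements of $r+1\le q$ given points are independent with probability $1-O(n2^r/N)$. This distinguishes the two.

In the remaining case, $q^2\ge N^{1+\eps/2}$. By monotonicity we may increase $r$ to $\lfloor2\log_2q-\eps n/2\rfloor$, so that $n\le r\le(2-\eps/2)n$. Put
\[
\mu=q^2/N,\qquad\Lambda=n\mu2^{r-n},\qquad\text{so that}\quad\Lambda/\mu^2\le nN^{-\eps/2}.
\]

Let $(x_i,y_i)$ be the queries and their answers. Consider subspaces $U,W$, linear forms $\chi,\psi$, and a vector $v\in W$ with $\psi(v)=1$. Call a pair $\{i,j\}$ \emph{linked} if $x_i+x_j\in U$ and $y_i+y_j\in W$, and put
\[
S\coloneqq\sum_{\{i,j\}\text{ linked}}(-1)^{\chi(x_i+x_j)+\psi(y_i+y_j)} .
\]
The adversary accepts if, for some choice of $(U,W,\chi,\psi,v)$,
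\begin{itemize}
\item[(i)] there are at most $\Lambda$ linked pairs;
\item[(ii)] at most $\mu/8$ of them have $y_i+y_j=v$;
\item[(iii)] $S\ge\mu/4$.
\end{itemize}

\medskip
{\it A uniform permutation is rejected.} Fix the five parameters, and follow the permutation by an independent round with key $v$. This changes neither its law nor the pairs counted in (i) and (ii). When those conditions hold, $S$ is a quadratic polynomial in the new coins with mean at most $\mu/8$ and variance at most $4\Lambda$. Bonami's inequality \cite[Theorem 9.21]{OD} states that $\|f\|_p\le(p-1)\|f\|_2$ for $p\ge2$ and any quadratic polynomial $f$ in independent signs. With $p=n^2$, it shows that (iii) has probability at most
\[
(16p\sqrt\Lambda/\mu)^p\le N^{-\eps n^2/5}.
\]
There are only $2^{O(n^2)}$ choices of the parameters, so the acceptance probability is $o(1)$.

\medskip
{\it The shuffle is accepted.} We now average over the keys as well. Let $a=\lceil r/2\rceil$, and let $m$ be the number of contacts between queried cards in round $a$. Let $\nu$ be the uniform measure on their positions at time $a-1$. For $K_a\ne0$, Fourier inversion gives
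\[
2m=\mu\sum_\xi\widehat\nu(\xi)^2(-1)^{\xi\cdot K_a}.
\]
The term $\xi=0$ of the sum is $1$, and the rest has mean square $\E\sum_{\xi\ne0}\widehat\nu(\xi)^4$.

If $\xi\cdot K_t=1$ for some $t<a$, the last such round makes $q\widehat\nu(\xi)$ a sum of at most $q$ independent signs. Otherwise, which has probability $2^{1-a}$, the coefficient keeps its initial value. By Parseval's identity,
\[
\E\sum_{\xi\ne0}\widehat\nu(\xi)^4\le3N/q^2+2^{1-a}N/q=o(1).
\]
Hence $m\ge\mu/3$ with probability $1-o(1)$.

Take $U=V_{[1,a]}$ and $W=V_{[a,r]}$. A given pair has $x_i+x_j\in U$ with probability at most $2^a/N$. Condition on the first $a$ rounds. If the pair has no contact in round $a$, then $y_i+y_j\in W$ with probability at most $2^{r-a+1}/N$. The expected number of linked pairs is therefore at most $2\mu2^{r-n}$, and (i) holds with probability $1-o(1)$.

For regular keys, we can choose $\chi$ vanishing on $K_1,\dots,K_{a-1}$ and $\psi$ vanishing on $K_{a+1},\dots,K_r$, with $\chi(K_a)=\psi(K_a)=1$. There are $2^{r-a}$ admissible vectors $v$, and $\Lambda/2^{r-a}=o(\mu)$. So (i) implies (ii) for one of them.

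Finally, condition on all keys and on the coins of the first $a-1$ rounds. This determines the linked pairs. A card at position $z$ at time $a-1$ satisfies
\[
\chi(x_i)+\psi(y_i)=\chi(z)+\psi(z)+b,
\]
where $b$ is the coin of its switch in round $a$. Two cards in one switch are linked and have equal signs, while different switches have independent fair signs. Thus $S$ has conditional mean $m$ and, when (i) holds, variance at most $4\Lambda=o(\mu^2)$. Chebyshev's inequality gives (iii) with probability $1-o(1)$. This proves Theorem \ref{main}(b).

\end{document}
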